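\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newcommand{\rad}{\mathop{\mathrm{rad}}}
\newcommand{\lcm}{\mathop{\mathrm{lcm}}}
\newcommand{\Zp}{\mathbb{Z}_p}

\begin{document}

\title{Reflection Groups and Polytopes over Finite Fields:\\
A Short Proof of the Classification in Rank $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Monson and Schulte determined, for each crystallographic Coxeter group $[k,l,m]$, the odd primes $p$ for which reduction modulo $p$ gives the automorphism group of a regular $4$-polytope. We prove their result in full, using neither a computer nor the classification of finite reflection groups. The main step expresses the order of the intersection of the facet and vertex-figure groups by a greatest common divisor, from which every failure of the intersection property can be read off. Their two theorems on this intersection in general rank also receive a single short proof.
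\end{abstract}

\section{Introduction}
\label{intro}

A natural way to build a finite regular polytope is to take a Coxeter group $G$ of integer matrices, with a string diagram, and reduce it modulo an odd prime $p$. The resulting group $G^p$ inherits the Coxeter relations. It belongs to a polytope precisely when it also inherits the intersection property, that is, when it is a \textit{string C-group} \cite{arp}.

Monson and Schulte began the systematic study of this construction in \cite{ms1}. In \cite{ms2} they proved two theorems on the intersection of the facet and vertex-figure groups in any rank, and decided exactly when $G^p$ is a C-group in rank $4$. Their argument separates the cases according to which of four subspaces are singular. It uses the rank $3$ groups as identified in \cite{ms1}, where the description rests on the classification of Zalesski\u\i\ and Sere\v zkin \cite{zal}. Many cases with $p\leq 13$ are then left to GAP. The closest later work is \cite[\S 2]{ms3} (see also the survey \cite{mssurvey}). Its sharper criteria remove some of these computations, but they require a generic prime, and even $[3,\infty,3]$ modulo $7$ is still settled there by machine.

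The proof given here starts from the fact that, in the main case of rank $4$, the rotations common to the facet and vertex-figure groups lie in one cyclic group $C$. Since a subgroup of $C$ is determined by its order, the two ends of the diagram can be examined independently. Each end contributes one integer, and the answer is their greatest common divisor. It never matters whether the ambient $4$-space is singular, and the primes $5$, $7$, $11$, $13$ need no separate treatment. For the non-generic prime $3$ we set the bilinear form aside and use the invariant subspaces created by a vanishing Cartan integer.

Section~\ref{notation} fixes notation and lists the textbook facts that we use. No result on $G^p$ from \cite{ms1,ms2,ms3} is assumed. In Section~\ref{inter} we prove the theorems of general rank (Theorem~\ref{general}) and state the classification (Theorem~\ref{main}), whose proof occupies Sections~\ref{large} and \ref{small}. We do not revisit the descriptions of the individual polytopes and their groups in \cite[\S\S 4--5]{ms2}.

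\section{Notation}
\label{notation}

We follow the conventions of \cite{ms2}. Let $G=\langle r_0,\ldots,r_{n-1}\rangle=[p_1,\ldots,p_{n-1}]$, with all $p_j\in\{2,3,4,6,\infty\}$, act in its standard representation, and fix any basic system $b_0,\ldots,b_{n-1}$. Thus
\[ r_i(b_j)=b_j+m_{ij}b_i, \qquad m_{ij}=-2\,(b_i\cdot b_j)/b_i^2\in\mathbb{Z}, \]
where $x^2:=x\cdot x$. For distinct nodes not joined by a branch, $m_{ij}=m_{ji}=0$. Across a branch marked $q$, both integers are positive and $m_{ij}m_{ji}=c_q$, where
\[ c_3=1,\qquad c_4=2,\qquad c_6=3,\qquad c_\infty=4 . \]
The node labels $b_i^2$ are scaled to be relatively prime integers on each component of the diagram. \textit{Duality} means reversing the order of the nodes.

From now on everything is reduced modulo an odd prime $p$, so that $G^p$ is a group of isometries of the possibly singular space $V=\Zp^n$. Its identity is $e$. The prime is \textit{generic} unless $p=3$ and some branch is marked $6$. For generic $p$, all labels are non-zero, as are both Cartan integers on each branch. For $p=3$, exactly one Cartan integer vanishes on a branch marked $6$.

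Subscripts on $G^p$ and $V$ indicate omitted generators and basis vectors. We abbreviate
\[ W:=V_{0,n-1},\qquad D:=G^p_{0,n-1},\qquad H:=G^p_0\cap G^p_{n-1}, \]
so that $D\leq H$. By \cite[2E16(a)]{arp}, $G^p$ is a string C-group if and only if $G_0^p$ and $G_{n-1}^p$ are string C-groups and $H=D$. (The criterion holds for any string group generated by involutions.)

For a space $U$, let $\widehat O(U)$ be the group of isometries of $U$ fixing $\rad U$ pointwise. Its subgroups $\widehat O_1(U)$ and $\widehat O_2(U)$ are generated by the reflections $r_a$, $a\in U$, for which $a^2$ is a non-zero square or a non-square, respectively. For non-singular $U$ the hats are dropped, and these three groups are said to be of \textit{orthogonal type}.

We need three standard facts about non-singular spaces over $\Zp$ (see \cite[Ch.~III]{art}).
\begin{itemize}
\item An isometry between two subspaces extends to the whole space (Witt's theorem).
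\item In a plane, $x^2$ takes every non-zero value. The orthogonal group is dihedral: the isometries of determinant $1$ form a cyclic group of order $p-1$ or $p+1$, and the others are reflections.
\item Any two spaces of dimension $3$ become isometric when one of the forms is multiplied by a suitable scalar.
\end{itemize}

\section{The Intersection Property}
\label{inter}

For a subspace $U$ of $V$, put
\[ O[U]:=\{\,g\in O(V)\mid (g-e)V\subseteq U\,\}. \]
This is the group of isometries which preserve $U$ and act trivially on $V/U$. Since $(r_i-e)V=\langle b_i\rangle$, we have $G^p_j\leq O[V_j]$. Hence, whichever subspaces may be singular,
\begin{equation}\label{meet}
H\;\leq\; O[V_0]\cap O[V_{n-1}]\;=\;O[W].
\end{equation}
The study of an isometry through $(g-e)V$ is classical \cite{wall}, and such subspaces are used for C-groups in characteristic $2$ in \cite{bfl}.

We first dispose of the small ranks. The conclusions are known (see \cite[Thm.~5.1]{ms1} and the note after \cite[Thm.~2.1]{ms3}). The proof below includes the non-generic cases.

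\begin{LEM}\label{low}
Let $p$ be any odd prime.

\noindent{\rm (a)} If nodes $i,j$ are joined by a branch marked $q$, then $\langle r_i,r_j\rangle$ acts faithfully on $\langle b_i,b_j\rangle$. It is dihedral of order $2q$, or $2p$ if $q=\infty$.

\noindent{\rm (b)} Any three consecutive generators of $G^p$ generate a string C-group.
\end{LEM}

\noindent\textbf{Proof.}
(a) On $\langle b_i,b_j\rangle$ the product $t=r_ir_j$ has the matrix
\[ \left[\begin{array}{cc} c_q-1&-m_{ij}\\ m_{ji}&-1\end{array}\right]. \]
This is not scalar, so its minimal polynomial is $x^2-(c_q-2)x+1$, and its order is $3,4,6,p$ for $q=3,4,6,\infty$, respectively. The order of $t$ on $V$ is no larger. For finite $q$ this is a Coxeter relation, and for $q=\infty$ we have $(t-e)^3=0$, whence $t^p=e$.

(b) Call the generators $r_0,r_1,r_2$. We must show that $\langle r_0,r_1\rangle\cap\langle r_1,r_2\rangle=\langle r_1\rangle$. If not, the intersection contains some $g\neq e$ of determinant $1$. Then $(g-e)V=\langle b_1\rangle$, so $g$ is a transvection, of order $p$. In particular, nodes $1,2$ are joined. Since $r_0gr_0=g^{-1}$, the reflection $r_0$ preserves $\langle b_1\rangle$, and therefore fixes $b_1$. It also fixes $b_2$, so $g$ and $g^{-1}$ agree on $\langle b_1,b_2\rangle$. Now (a) gives $g^2=e$, a contradiction.
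\hfill$\square$
\medskip

The next lemma adapts the argument of \cite[Lemma~3.1]{ms2} to the groups $O[U]$.

\begin{LEM}\label{faithful}
Suppose that $U\cap\rad V=\{0\}$ and $\dim\rad U\leq 1$. Then $O[U]$ fixes $U^\perp$ pointwise, and restriction to $U$ embeds $O[U]$ in $\widehat O(U)$.
\end{LEM}

\noindent\textbf{Proof.}
Every isometry $g$ satisfies
\begin{equation}\label{adjoint}
(g(x)-x)\cdot y=x\cdot(g^{-1}(y)-y)\qquad(x,y\in V).
\end{equation}
Let $g\in O[U]$. For $x\in U^\perp$ the right side vanishes for all $y$, so $g(x)-x\in U\cap\rad V=\{0\}$.

Now suppose that $g\neq e$ is trivial on $U$. Taking $y\in U$ in (\ref{adjoint}) gives $(g-e)V\subseteq\rad U$. Thus $g(x)=x+\lambda(x)z$, where $z\neq0$ spans $\rad U$ and $\lambda$ is a non-zero linear form. As $z\notin\rad V$, we can choose $x$ outside the two hyperplanes $\ker\lambda$ and $z^\perp$. But then $g(x)^2=x^2+2\lambda(x)(x\cdot z)\neq x^2$.
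\hfill$\square$

\begin{THM}\label{general}
Let $n\geq3$, let $p$ be generic for $G$, and let $V_0$ and $V_{n-1}$ be non-singular. Then restriction identifies $O[W]$ with $\widehat O(W)$, and the following hold.

\noindent{\rm (a)} $H$ acts trivially on $W^\perp$, and $H\leq\widehat O(W)$.

\noindent{\rm (b)} If $G_0^p$ and $G_{n-1}^p$ are of orthogonal type, and one of the nodes $1,\ldots,n-2$ has a square label, then $\widehat O_1(W)\leq H$.

\noindent{\rm (c)} If $G_0^p=O(V_0)$ and $G_{n-1}^p=O(V_{n-1})$, then $H=\widehat O(W)$.
\end{THM}

\noindent\textbf{Proof.}
For $j=0,n-1$ we have $V=V_j\oplus V_j^\perp$, which identifies $O(V_j)$ with $O[V_j]$. Let $W'$ be the line orthogonal to $W$ in $V_0$. Since $\rad W=W\cap W'$ and $V_0\cap\rad V=\{0\}$, Lemma~\ref{faithful} applies to $W$. Any $h\in\widehat O(W)$ combines with the identity on $W'$ to give an isometry of $W+W'$, which extends by Witt's theorem to some $g\in O[V_0]$. By (\ref{adjoint}), $(g-e)V$ is orthogonal to $W'$, so $g\in O[W]$. Thus restriction maps $O[W]$ onto $\widehat O(W)$.

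Parts (a) and (c) now follow from (\ref{meet}). In (b), $G_j^p$ is normal in $O(V_j)$ and contains a reflection whose root has square norm. All such reflections are conjugate in $O(V_j)$, by Witt's theorem. Hence those with roots in $W$ lie in both $G_0^p$ and $G_{n-1}^p$.
\hfill$\square$
\medskip

\noindent\textbf{Remark.}
If $V$ is non-singular, then (\ref{adjoint}) shows that $O[W]$ is the whole pointwise stabilizer of $W^\perp$. We thus obtain Theorems~3.2 and 3.3 of \cite{ms2}, which treat non-singular and singular $W$, respectively. Should $O_1$ be read as the kernel of the spinor norm, (b) follows by intersecting the equality in (\ref{meet}) with that kernel. For $n=4$, comparing $|O_1(W)|$ and $|O(W)|$ with $|D|$ gives \cite[Cor.~3.1]{ms2}. The extension to singular $V$, for non-singular $W$, is in \cite[Thm.~2.3(a)]{ms3}.
\medskip

We turn to rank $4$. The following statement comprises Theorems~3.1, 3.4, 3.5 and Corollary~3.2 of \cite{ms2}, along with all the cases decided in \S 5.2 of that paper.

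\begin{THM}[Monson and Schulte]\label{main}
Let $G=[k,l,m]$ be crystallographic, with any basic system, and let $p$ be an odd prime. If neither $G$ nor its dual occurs in the table below, then $G^p$ is a string C-group. For the twelve groups in the table, and their duals, $G^p$ is a string C-group exactly for the primes shown.
\[
\begin{array}{l|l}
G & p\\ \hline
{[6,3,6]} & p=3\\
{[6,3,\infty]} & p=3 \mbox{ or } p\equiv\pm5 \pmod{12}\\
{[6,4,6]} & p\leq5\\
{[\infty,3,\infty]},\ [6,4,\infty],\ [\infty,4,\infty],\ [4,6,4] & p\leq7\\
{[4,6,6]},\ [4,6,\infty],\ [6,6,6],\ [6,6,\infty],\ [\infty,6,\infty] & p\leq13
\end{array}
\]
\end{THM}

Two observations prepare for the proof. First, by Lemma~\ref{low}(b), we need only decide when $H$ equals $D=\langle r_1,r_2\rangle$. If the diagram is disconnected, its components act on complementary coordinate subspaces. Then $G^p$ is a direct product of C-groups of rank at most $3$, and so is a C-group. \textit{We therefore assume from now on that $k,l,m\geq3$.}

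Second, let $p$ be generic, and let $U$ be spanned by consecutive $b_i$'s. If the first or last coordinate of $x\in\rad U$ in this basis is zero, the equations $x\cdot b_i=0$ force the others to vanish in turn. Thus $\dim\rad U\leq1$, and $\rad V$ meets $V_0$ and $V_3$ trivially. So \textit{for generic $p$, Lemma~\ref{faithful} applies to each of $V_0$, $V_3$ and $W$.}

\section{Groups $[k,l,m]$ with $l=3$, $4$ or $6$ and $p\geq5$}
\label{large}

Throughout this section, $l\in\{3,4,6\}$ and $p\geq5$. Define $\epsilon=\pm1$ by $p\equiv\epsilon\pmod l$. Recall that $[k,l]$ is spherical, Euclidean or hyperbolic according as $c_k+c_l$ is less than, equal to or greater than $4$. Set
\[
d(k,l):=\left\{\begin{array}{ll}
l, & \mbox{if $[k,l]$ is spherical},\\
\lcm(k,l), & \mbox{if $[k,l]$ is Euclidean},\\
(p-\epsilon)/2, & \mbox{if $[k,l]$ is hyperbolic and $c_k,c_l$ are both squares mod $p$},\\
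p-\epsilon, & \mbox{otherwise}.
\end{array}\right.
\]

\begin{THM}\label{formula}
The group $H=G_0^p\cap G_3^p$ is dihedral of order
\[ 2\gcd\bigl(d(k,l),\,d(m,l)\bigr). \]
\end{THM}

\noindent\textbf{Proof.}
Write $U:=V_3$. The Gram determinants of $W$ and $U$ are
\[ \tfrac14\,b_1^2b_2^2\,(4-c_l)\qquad\mbox{and}\qquad\tfrac14\,b_0^2b_1^2b_2^2\,(4-c_k-c_l). \]
The integers in parentheses have absolute value at most $3$. Hence $W$ is non-singular, and $U$ is singular just when $[k,l]$ is Euclidean. In particular, $V=W\oplus W^\perp$ and $O[W]=O(W)$. Let $C$ be the cyclic group of rotations in $O[W]$. It contains $r_1r_2$, of order $l$, so $|C|=p-\epsilon$.

Since $r_1\in H\leq O[W]$, the group $H$ is dihedral, with rotation subgroup $(G_3^p\cap C)\cap(G_0^p\cap C)$. Two subgroups of a cyclic group meet in a subgroup whose order is the greatest common divisor of theirs. Put $s:=r_0r_1$ and $t:=r_1r_2$, so that $K:=\langle s,t\rangle$ consists of the elements of determinant $1$ in $G_3^p$. By duality, it suffices to prove that
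\begin{equation}\label{goal}
|K\cap C|=d(k,l).
\end{equation}
Both $K$ and $C$ lie in $O[U]$, so by Lemma~\ref{faithful} we may compute in $U$.
\medskip

\noindent{\bf 4.1.\ The subgroup $[k,l]$ is spherical}

Here $K$ is a quotient of the rotation group of a tetrahedron or cube, and so has no element of order greater than $4$. The cyclic group $K\cap C$ contains $t$, of order $l\geq3$. Its order is therefore $l$.
\medskip

\noindent{\bf 4.2.\ The subgroup $[k,l]$ is Euclidean}

As in \cite[Thm.~3.4]{ms2} and \cite[Thm.~2.4]{ms3}, we view translations as transvections. We have $U=W\oplus\langle z\rangle$, where $z$ spans $\rad U$. The action on $U/\langle z\rangle\simeq W$ gives a homomorphism $\pi:O[U]\rightarrow O[W]$, which is the identity on $O[W]$ and maps $K$ into $C$. An element of $T:=\ker\pi$ acts on $U$ as $x\mapsto x+(x\cdot a)z$, for a unique $a\in W$. This embeds $T$ in the additive group of $W$, and conjugation by $O[W]$ becomes the natural action on $W$.

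The elements $s,t$ do not commute, since $s(b_1)=-b_1-m_{01}b_0$ shows that $s$ does not preserve $(t-e)V=W$. Their commutator lies in $T$. Thus $K\cap T$ corresponds to a non-zero subspace of $W$, invariant under $r_1$ and $r_2$. As $b_1,b_2$ are neither parallel nor orthogonal, this subspace is $W$. Hence $T\leq K$.

For $g\in K$ we have $g^{-1}\pi(g)\in T$, and so $\pi(g)\in K$. It follows that $K\cap C=\pi(K)=\langle\pi(s),\pi(t)\rangle$. These two generators have orders $k$ and $l$, because $T$ is a $p$-group. So the cyclic group $K\cap C$ has order $\lcm(k,l)$.
\medskip

\noindent{\bf 4.3.\ The subgroup $[k,l]$ is hyperbolic}

After rescaling the form, we may take $U$ to be the space of $2\times2$ matrices of trace $0$, with $x\cdot x=-\det x$. The group $PGL_2(p)$ acts faithfully on $U$ by conjugation. From $xa+ax=2(x\cdot a)I$ we get $r_a(x)=-axa^{-1}$. Thus $r_ar_b$ is represented by the matrix $ab$, of determinant $(a\cdot a)(b\cdot b)$, and both $K$ and $C$ are subgroups of $PGL_2(p)$.

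Since $W$ contains vectors of square and of non-square norm, $C\cap PSL_2(p)$ has index $2$ in $C$. Since $c_kb_0^2b_1^2=(2\,b_0\cdot b_1)^2$, we have $s\in PSL_2(p)$ exactly when $c_k$ is a square, and likewise for $t$ and $c_l$. Hence (\ref{goal}) will follow once we show that
\[ PSL_2(p)\leq K . \]
This could be deduced from the work of Dickson \cite{dick} or Macbeath \cite{mac}. We prove it directly, by the count of fixed points familiar from the finite rotation groups \cite{klein}.

The group $L:=\langle -r_0,-r_1,-r_2\rangle\leq PGL_2(p)$ contains $K$ with index at most $2$. Let it act on the projective line over $\mathbb{F}_{p^2}$. \textit{Every orbit has at least three points.} Indeed, each point determines a line in $U\otimes\mathbb{F}_{p^2}$, formed by the matrices which annihilate it, so a smaller orbit would give an invariant subspace of dimension $1$ or $2$. But a subspace invariant under $r_i$ either contains $b_i$ or is orthogonal to it. As the diagram is connected, an $L$-invariant subspace contains all of $b_0,b_1,b_2$ or is orthogonal to all of them, and so has dimension $3$ or $0$.

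Suppose that $L$ has no element of order $p$. Then $k\neq\infty$ by Lemma~\ref{low}(a), so $s$ or $t$ has order $6$. Moreover, each $g\neq e$ in $L$ fixes exactly two points. Let $n_1\geq n_2\geq\cdots$ be the orders of the non-trivial point stabilizers, one for each orbit, so that $n_1\geq6$. Counting the fixed points of all $g\neq e$ in two ways, and dividing by $|L|$, we find
\[ \sum_i\Bigl(1-\frac1{n_i}\Bigr)=2-\frac2{|L|}. \]
The terms with $i>1$ total less than $\frac76=\frac12+\frac23$. So there is at most one of them, or there are two and both equal $\frac12$. Either way they total at most $1$, which gives $|L|/n_1\leq2$. The first orbit then has at most two points, a contradiction.

Thus $L$ has an element of order $p$. It fixes a single point, defined over $\Zp$, and one of its conjugates in $L$ fixes a different point. Having odd order, both elements lie in $K$. In a suitable basis of $\Zp^2$ their powers are all the upper and lower unitriangular matrices, and these generate $SL_2(p)$. This proves (\ref{goal}), and with it the theorem.
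\hfill$\square$
\medskip

\noindent{\bf 4.4.\ The twelve exceptional groups}

By Theorem~\ref{formula}, $G^p$ is a C-group if and only if
\[ \gcd\bigl(d(k,l),\,d(m,l)\bigr)=l. \]
Both numbers are multiples of $l$, by (\ref{goal}). So the condition holds whenever $[k,l]$ or $[m,l]$ is spherical, $[4,4]$ or $[3,6]$. There remain $l=3,4$ with $k,m\in\{6,\infty\}$, and $l=6$ with $k,m\in\{4,6,\infty\}$. Up to duality, these are the twelve groups in the table.

For $[6,3,6]$ the greatest common divisor is $6$, and the condition fails. For $[6,3,\infty]$ it is $\gcd(6,(p-\epsilon)/2)$, which equals $3$ exactly when $p\equiv\pm5\pmod{12}$.

In the other ten groups both ends are hyperbolic. The condition then says that either $p=l\pm1$, or else $p=2l\pm1$ and $c_l$ and at least one of $c_k,c_m$ are squares.
\begin{itemize}
\item For $l=3$ this gives $p=5,7$, since $c_3$ and $c_\infty$ are squares.
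\item For $l=4$ it gives $p=5$, and also $p=7$ unless $k=m=6$, since $2$ is a square modulo $7$ and $3$ is not.
\item For $l=6$ it gives $p=5,7$, and also $p=11,13$ unless $k=m=4$, since $3$ is a square modulo $11$ and $13$ and $2$ is not.
\end{itemize}
These are the primes $p\geq5$ listed in Theorem~\ref{main}.

\section{Groups $[k,l,m]$ with $l=\infty$ or $p=3$}
\label{small}

It remains to show that $H=D$ whenever $l=\infty$ or $p=3$.
\medskip

\noindent{\bf 5.1.\ The generic cases}

Here a comparison of orders suffices, as in \cite[Thm.~4.1]{ms1} and \cite[Cor.~3.2]{ms2}. By (\ref{meet}) and Lemma~\ref{faithful}, $H$ embeds in $\widehat O(W)$. If $l=\infty$, or $l=p=3$, then $W$ has a radical $\langle z\rangle\neq\{0\}$. An element of $\widehat O(W)$ fixes $z$ and sends $b_1$ to $\pm b_1+\mu z$ for some $\mu\in\Zp$, so $|H|\leq2p=|D|$. Otherwise $p=3$ and $l=4$. Then $W$ is non-singular, and $|H|\leq2(p+1)=8=|D|$.
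\medskip

\noindent{\bf 5.2.\ The non-generic cases}

Now $p=3$ and some branch is marked $6$. In the spirit of the quotient criterion \cite[2E17]{arp}, we pass to invariant subspaces or quotients on which some generators act trivially. Let $g\in H$. In proving that $g\in D$, we are free to multiply $g$ by elements of $D$.

\textit{Suppose that $l=6$.} By duality we may assume that $m_{12}=0$ in $\mathbb{Z}_3$. Then $X:=\langle b_2,b_3\rangle$ is fixed pointwise by $r_0$ and $r_1$, and is $G^p$-invariant. So $H$ preserves the plane $W$ and the line $W\cap X$. The stabilizer of a line in $GL_2(3)$ has order $12$, and so is induced by $D$, by Lemma~\ref{low}(a). We may therefore assume that $g$ fixes $b_1$ and $b_2$.

As an element of $G_3^p$, $g$ acts on $X$ like $e$ or $r_2$. Since it fixes $b_2$, it is trivial on $X$. Let $Y$ be the hyperplane fixed pointwise by $r_1$. It contains $X$, and so is invariant under $r_2$ and $r_3$. As an element of $G_0^p$, $g$ therefore agrees on $Y$ with some $h\in\langle r_2,r_3\rangle$. Then $h$ is trivial on $X$, so $h=e$ by Lemma~\ref{low}(a). Thus $g$ is trivial on $Y\oplus\langle b_1\rangle=V$.

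\textit{Suppose that $m_{10}=0$ or, dually, $m_{23}=0$.} In the first case $G_0^p$ fixes $b_0$ and preserves $V_0$, so it acts faithfully on $V/\langle b_0\rangle$. On this quotient $r_0$ is trivial. Hence $g$, which lies in $G_3^p$, acts there like some $h\in D$. Since $g$ and $h$ both lie in $G_0^p$, they are equal.

\textit{In the remaining cases}, $l\neq6$ and $m_{10},m_{23}\neq0$. By duality let $k=6$, so that $m_{01}=0$ and $m_{10}=1$. Then $r_0$ is trivial on $V_0$, and $g$ acts on $V_0$ like an element of $D$. So we may assume that $g$ is trivial on $V_0$.

If $m\neq6$, observe that the matrices of $r_1,r_2,r_3$ do not involve $m_{01}$. Replacing $m_{01}$ by $1$, we see that they also arise from $[3,l,m]$, for which $3$ is generic. Hence $G_0^p$ is faithful on $V_0$ by Lemma~\ref{faithful}, and $g=e$.

If $m=6$, then $m_{32}=0$, so $r_3$ is trivial on $V_3$, and $g$ agrees on $V_3$ with some $h\in D$. This $h$ is trivial on $W$, so $h=e$ by Lemma~\ref{low}(a). Thus $g$ is trivial on $V_0+V_3=V$.

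This completes the proof of Theorem~\ref{main}.
\hfill$\square$

\end{document}
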